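# The $p$-arithmetic homology of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$: all eigensystems and all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every system of Hecke eigenvalues in the homology of $\Gamma_1^p(N)$ with coefficients in an irreducible smooth mod $p$ representation of $\mathrm{GL}_2(\mathbb Q_p)$, together with the degrees in which it occurs. This was known for non-Eisenstein systems when $p\ge5$. We remove both restrictions. For one-dimensional coefficients the Eisenstein answer is not local: it is decided by a generalized Bernoulli number. We also compute multiplicities and treat coefficients of finite length.

## 1. Introduction

### 1.1 Notation

Let $p$ be any prime, and let $N\ge1$ be prime to $p$ with $Np\ge5$. Put $k=\overline{\mathbb F}_p$, $G=\mathrm{GL}_2(\mathbb Q_p)$ and $K=\mathrm{GL}_2(\mathbb Z_p)$. Let $\Gamma=\Gamma_1^p(N)$ be the group of matrices in $\mathrm{GL}_2(\mathbb Z[1/p])$ with positive determinant and bottom row $\equiv(0,1)\bmod N$. Put $\Gamma'=\Gamma\cap \mathrm{SL}_2(\mathbb Q)$ and $\Gamma_1=\Gamma\cap K=\Gamma_1(N)$. The excluded pairs $(N,p)=(1,2),(1,3)$ are those for which $\Gamma$ has elements of order $p$.

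Our normalizations are those of [T]. Fix $\overline{\mathbb Q}\subset\mathbb C$ and $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$. This gives a prime $\mathfrak p$ above $p$, a decomposition group $\mathcal G_p$ and an inertia group $\mathcal I_p$. Frobenius elements are geometric and correspond to uniformizers.

Let $\omega$ be the mod $p$ cyclotomic character and $\omega_2$ a fundamental character of level two. Let $\mu_b$ be the unramified character with $\mu_b(p)=b\in k^\times$. A Dirichlet character $\chi$ gives a Galois character $\bar\chi:\mathrm{Frob}_\ell\mapsto\chi(\ell)\bmod\mathfrak p$.

Throughout, $\rho:\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_2(k)$ is continuous, semisimple, odd (no condition if $p=2$) and unramified outside $Np$. Its prime-to-$p$ conductor is $N(\rho)$. Put $\rho_0=1\oplus\omega^{-1}$. For a finite-dimensional Hecke module $M$, let $M_\rho$ be the generalized eigenspace for
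$$T_\ell=\operatorname{tr}\rho(\mathrm{Frob}_\ell),\qquad \ell S_\ell=\det\rho(\mathrm{Frob}_\ell)\qquad(\ell\nmid Np).$$
The problem is to compute
$$\Delta(\pi,\rho)=\{i: H_i(\Gamma,\pi)_\rho\neq0\}=\{i:H^i(\Gamma,\pi^\vee)_\rho\ne0\},$$
where $\pi^\vee$ is the abstract dual. We say that $\rho$ *contributes to* $\pi$ if this set is nonempty.

For $0\le r\le p-1$, $\tau\in k$ and $\sigma\in k^\times$, put $V_r=\mathrm{Sym}^rk^2$ and
$$\Pi(r,\tau,\sigma)=\operatorname{c-Ind}_K^G V_r^\vee\,/\,(T-\tau,\ S-\sigma).$$
Here $T$ is the standard Hecke operator and $S$ is the action of the central element $p$. Call $(r,\tau,\sigma)$ *generic* if $r\le p-2$, with $\tau^2\ne\sigma$ when $r=0$. Put $\mathbf 1_b=\mu_b\circ\det$ and $\mathrm{St}_b=\mathrm{St}\otimes\mathbf 1_b$.

By [BL, Br, Be], every irreducible smooth representation of $G$ over $k$ is a twist by some $\omega^s\circ\det$ of a generic $\Pi(r,\tau,\sigma)$, of $\mathrm{St}_b$, or of $\mathbf 1_b$. Twisting both $\pi$ and $\rho$ by $\omega^s$ does not change $\Delta$ (§2.1). So it suffices to treat these three families.

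Define the local condition $L(r,\tau,\sigma)$ on $\rho$ by
$$\rho|_{\mathcal G_p}\cong\begin{pmatrix}\mu_\tau&*\\0&\omega^{-r-1}\mu_{\sigma/\tau}\end{pmatrix}\qquad\text{if }\tau\ne0,$$
$$\rho|_{\mathcal I_p}\cong\omega_2^{-(r+1)}\oplus\omega_2^{-p(r+1)}\ \text{ and }\ \det\rho|_{\mathcal G_p}=\omega^{-r-1}\mu_\sigma\qquad\text{if }\tau=0.$$
This is *the local condition of* $\Pi(r,\tau,\sigma)$. The local condition of both $\mathrm{St}_b$ and $\mathbf 1_b$ is
$$L(b):=L(0,b,b^2)=L(p-1,b,b^2).$$
For $p\ge5$ and infinite-dimensional irreducible $\pi$, the local condition says that $\pi$ embeds in the mod $p$ Langlands correspondent of $\rho|_{\mathcal G_p}$ [T, §2.4].

### 1.2 Previous results

Tarrach [T, Theorem 1.1] proved part (1) of Theorem A below for $p\ge5$ and $N\ge3$. Under those hypotheses he computed $\Delta(\pi,\rho)$ for irreducible $\pi$ and **irreducible** $\rho$.

Johansson, Newton and Wang-Erickson [JNW, Theorem 1.5.1] then expressed $p$-arithmetic homology for $\mathrm{PGL}_2$, with very general coefficients, in terms of coherent sheaves on a stack of Galois representations. They work at minimal level with $p\ge5$. They require $\rho$ to have adequate image over $\mathbb Q(\zeta_p)$, so $\rho$ is irreducible, and they impose further local conditions.

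Neither result covers a reducible $\rho$, or $p\in\{2,3\}$.

On the classical side, Billerey and Menares [BM] decided when a reducible representation arises from a cusp form of weight less than $p-1$, at the minimal level or that level times a prime. We need such a criterion in weight $p+1$, at every level and for every $p$.

### 1.3 New results

Suppose $\rho$ is reducible and satisfies $L(b)$. Then
$$\rho=\bar\psi_1\oplus\bar\psi_2\omega^{-1},\qquad\psi_1(p)=\psi_2(p)\equiv b,\tag{1}$$
where the $\psi_i$ are primitive Dirichlet characters whose orders and conductors $f_i$ are prime to $p$. We have $N(\rho)=f_1f_2$. If $p=2$, choose either ordering of $\psi_1,\psi_2$. Let $\psi$ be the primitive character attached to $\psi_1^{-1}\psi_2$. It is even. Put
$$\beta_N(\rho)=\frac{B_{2,\psi}}4\prod_{\ell\mid N}\bigl(1-\psi(\ell)\ell^2\bigr).$$
We show in §5 that this number is $\mathfrak p$-integral when $\rho\ne\rho_0$ and $N(\rho)\mid N$.

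**Theorem A.**

1. *For every smooth $\pi$ of finite length, $H_*(\Gamma,\pi)$ is finite-dimensional and vanishes outside degrees $0,\dots,3$. Every eigensystem in it belongs to some $\rho$.*
2. *Let $\pi$ be a generic $\Pi(r,\tau,\sigma)$, $\mathrm{St}_b$ or $\mathbf 1_b$. Then $\Delta(\pi,\rho)=\varnothing$ unless $N(\rho)\mid N$ and $\rho$ satisfies the local condition of $\pi$. If both hold, $\Delta(\pi,\rho)$ is as follows.*

| $\pi$ | $\rho$ | $\Delta(\pi,\rho)$ |
|---|---|---|
| $\Pi(r,\tau,\sigma)$ | any | $\{1,2,3\}$ |
| $\mathrm{St}_b$ | irreducible | $\{1,2\}$ |
| $\mathrm{St}_b$ | reducible, $N>1$ | $\{1,2,3\}$ |
| $\mathrm{St}_b$ | reducible, $N=1$ | $\{1,2\}$ |
| $\mathbf 1_b$ | irreducible | $\{2,3\}$ |
| $\mathbf 1_b$ | $\rho_0$ | $\{0,1,2,3\}$ |
| $\mathbf 1_b$ | reducible, $\rho\ne\rho_0$, $\beta_N(\rho)\equiv0 \bmod \mathfrak p$ | $\{2,3\}$ |
| $\mathbf 1_b$ | reducible, $\rho\ne\rho_0$, $\beta_N(\rho)\not\equiv0\bmod \mathfrak p$ | $\varnothing$ |

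The cases with $\rho$ reducible, and the cases with $p=2,3$, are new.

**Example.** Take $p=7$ and $N=29\cdot53$. For $q=29,53$, let $\chi_q$ be the Legendre symbol mod $q$ and put $\rho_q=1\oplus\bar\chi_q\omega^{-1}$. Both representations restrict to $1\oplus\omega^{-1}$ on $\mathcal G_7$. We have $B_{2,\chi_{29}}=12$, $B_{2,\chi_{53}}=28$ and $53^2\equiv2\bmod7$. So $\rho_{53}$ occurs in $H_*(\Gamma,k)$ and $\rho_{29}$ does not. Thus no criterion of the shape "$N(\rho)\mid N$ and a condition at $p$" can hold for all reducible $\rho$.

To state the multiplicities, choose a basis of the weight $w$ cusp forms on $\Gamma_1$ consisting of eigenforms away from $N$. Let $s_w(\rho)$ be the number of them whose eigensystem reduces to that of $\rho$. Let $\mathcal X$ be the set of triples $(d,\chi_1,\chi_2)$ with $d\mid N$, $\chi_1$ a complex Dirichlet character mod $N/d$, and $\chi_2$ one mod $d$. Put
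$$n=s_{p+1}(\rho)-s_2(\rho),\qquad \delta=\begin{cases}1&\rho=\rho_0\\0&\text{otherwise,}\end{cases}$$
$$c=\#\{(d,\chi_1,\chi_2)\in\mathcal X:\ \chi_1\chi_2(-1)=1,\ \chi_1(p)=\chi_2(p),\ \bar\chi_1\oplus\bar\chi_2\omega^{-1}\cong\rho\}.$$

**Theorem B.** *For every $\rho$, the dimensions in degrees $0,1,2$ are*
$$H_*(\Gamma',k)_\rho:\ (\delta,\ 0,\ 2n+\delta),\qquad H_*(\Gamma',\mathrm{St})_\rho:\ (0,\ 2n+c+\delta,\ c-\delta).$$
*Suppose also that $\rho$ satisfies $L(b)$ and that $p\nmid2m$, where $m$ is the order of $p$ mod $N$. Then the dimensions in degrees $0,\dots,3$ are*
$$H_*(\Gamma,\mathbf 1_b)_\rho:\ (\delta,\ \delta,\ 2n+\delta,\ 2n+\delta),\qquad H_*(\Gamma,\mathrm{St}_b)_\rho:\ (0,\ 2n+c+\delta,\ 2n+2c,\ c-\delta).$$

**Theorem C.** *Let $\pi$ be smooth of finite length.*

1. *If $\rho$ is reducible and $N>1$, then $\rho$ contributes to $\pi$ if and only if it contributes to a Jordan–Hölder factor of $\pi$.*
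2. *For any $\rho$ and $N$, suppose $\rho$ contributes to a factor of $\pi$ but not to $\pi$. Then it contributes to a factor $\chi\circ\det$ and to a factor $\mathrm{St}\otimes\chi'$. If $p\ne3$, then $\chi=\chi'$ and these two factors have the same multiplicity in $\pi$.*

For $N>1$, Theorems A and C determine the Eisenstein eigensystems for every finite-length coefficient module. The cancellation in C(2) does occur: take $\pi=\Pi(0,b,b^2)$ and $\rho$ très ramifiée satisfying $L(b)$, with $N(\rho)\mid N$ [T, §3.2]. We do not classify all such cancellations.

The Koszul reduction of §3 and the idea of Lemma 6 come from [T]. Lemmas 4 and 7 follow Ihara and Ribet [R]; see also [EK]. Detecting Eisenstein congruences by constant terms is classical, and we use the formula of [BM].

## 2. Level prime to $p$

### 2.1 The Hecke action

We work with cohomology. Let $U\subset\prod_{\ell\ne p}\mathrm{GL}_2(\mathbb Z_\ell)$ be the subgroup with bottom row $\equiv(0,1)\bmod N$. The group $\mathrm{GL}_2(\mathbb Q)^+$ acts transitively on $\mathrm{GL}_2(\mathbb A^{p\infty})/U$ with stabilizer $\Gamma$. Hence
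$$\mathcal H^i(\pi):=H^i(\Gamma,\pi^\vee)=H^i\bigl(\mathrm{GL}_2(\mathbb Q)^+,\operatorname{Map}(\mathrm{GL}_2(\mathbb A^{p\infty})/U,\pi^\vee)\bigr).$$
This space is dual to $H_i(\Gamma,\pi)$. The double cosets $T_\ell,S_\ell$ act by right translation, compatibly with long exact sequences in $\pi$.

Multiplying functions by $|\det g|^s\bmod p$ identifies $\mathcal H^i(\pi)$ with $\mathcal H^i(\pi\otimes\omega^s)$. It multiplies $T_\ell$ by $\ell^{-s}$ and $S_\ell$ by $\ell^{-2s}$. This proves the twisting rule of §1.1.

Let $J\subset G$ be an open subgroup with $\det J\supset\mathbb Z_p^\times$. Strong approximation gives $G=\Gamma J$, so Shapiro's lemma gives
$$\mathcal H^i(\operatorname{c-Ind}_J^GV)=H^i(\Gamma\cap J,V^\vee).\tag{2}$$
In particular $\mathcal H^i(\operatorname{c-Ind}_K^GV_r^\vee)=H^i(\Gamma_1,V_r)$. On this space $T_\ell,S_\ell,T,S$ are the classical operators $T_\ell,\ \ell^r\langle\ell\rangle,\ T_p,\ \langle p\rangle$.

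Since $Np\ge5$, the finite subgroups of $\Gamma_1$ have order prime to $p$. As $\Gamma_1$ acts on a tree with finite stabilizers, it and its subgroups have no cohomology above degree $1$ with coefficients in $\mathbb Z_p$-modules.

The space $H^0(\Gamma_1,V_r)$ vanishes for $1\le r\le p-1$. For $r=0$ it is a line with eigensystem $\rho_0$ and $T=S=1$.

### 2.2 Results on modular forms that we use

With our normalization, the representation usually attached to an eigenform is $\rho^\vee$.

**(M1)** (Eichler–Shimura; [DS, Ch. 4].) For $w\ge2$, the eigensystems away from $N$ in $H^1(\Gamma_1,\mathrm{Sym}^{w-2}\mathbb C^2)$ are those of the weight $w$ cusp forms, counted twice, and those of the Eisenstein series, counted once. The latter are indexed by the triples in $\mathcal X$ with $\chi_1\chi_2(-1)=(-1)^w$, omitting $(1,1,1)$ if $w=2$. They have $T_\ell=\chi_1(\ell)+\ell^{w-1}\chi_2(\ell)$ and $\langle\ell\rangle=\chi_1\chi_2(\ell)$.

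**(M2)** Suppose a cuspidal eigenform on $\Gamma_1$ of weight $r+2$, with $0\le r\le p-1$, reduces to $\rho$ and has $(T_p,\langle p\rangle)\equiv(\tau,\sigma)$. Then $N(\rho)\mid N$ (Carayol, Livné; see [Ca]) and $\rho$ satisfies $L(r,\tau,\sigma)$ (Deligne, Fontaine; see [E1, Theorems 2.5, 2.6]).

**(M3)** (Serre's conjecture, for all $p$ [KW, Ki].) An irreducible $\rho$ arises from a cuspidal eigenform on $\Gamma_1(N(\rho))$ whose weight is Serre's weight of $\rho^\vee$ [S2, §2].

**(M4)** (Companion forms: [G, Theorem 13.10], [E1, Theorem 4.5]. The compatibilities assumed in [G] are verified in [C].) If in addition $\rho$ is unramified at $p$ with distinct Frobenius eigenvalues, it arises from a Katz cuspidal eigenform over $k$ of weight one and the same level.

**(M5)** ([E2, Lemma 1.9].) If $N>1$ or $p\ge5$, Katz cusp forms over $k$ on $\Gamma_1$ of weight at least $2$ lift to characteristic zero. By the Deligne–Serre lemma, so do their eigensystems.

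**Lemma 1.** *If $\rho$ satisfies $L(b)$, and also $L(r,\tau,\sigma)$ with $r\in\{0,p-1\}$, then $(\tau,\sigma)=(b,b^2)$.*

*Proof.* Since $\rho|_{\mathcal G_p}$ is reducible, $\tau\ne0$. Hence $\{\mu_\tau,\omega^{-1}\mu_{\sigma/\tau}\}=\{\mu_b,\omega^{-1}\mu_b\}$. For odd $p$ the character $\omega$ is ramified. For $p=2$ the two characters on the right are equal. In both cases the claim follows. ∎

Write $(\rho,\tau,\sigma)$ for the eigensystem $\rho$ together with $T=\tau$ and $S=\sigma$.

**Proposition 2.** *Let $0\le r\le p-1$ and $M_r=H^1(\Gamma_1,V_r)$.*

(a) *Every eigensystem in $H^*(\Gamma_1,V_r)$ has the form $(\rho,\tau,\sigma)$, where $N(\rho)\mid N$ and $L(r,\tau,\sigma)$ holds.*

(b) *If $(r,\tau,\sigma)$ is generic, $N(\rho)\mid N$ and $L(r,\tau,\sigma)$ holds, then $(\rho,\tau,\sigma)$ occurs in $M_r$.*

(c) *If $\rho$ is irreducible, $N(\rho)\mid N$ and $L(b)$ holds, then $s_2(\rho)+s_{p+1}(\rho)>0$.*

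(d) $\dim (M_{p-1})_\rho-\dim(M_0)_\rho=2n+\delta$.

*Proof.* By the description of $H^0$, the module $H^1(\Gamma_1,\mathrm{Sym}^r\mathbb Z_p^2)$ is torsion-free. Since $H^2$ vanishes, its tensor product with $k$ is $M_r$. So the eigensystems in $M_r$, with multiplicity, are the reductions of those in (M1).

(a) For cusp forms this is (M2). For Eisenstein series and for $H^0$ it follows from the explicit eigenvalues.

(b) Suppose first that $\rho$ is reducible. Then $\tau\ne0$ and $\rho=\bar\psi_1\oplus\bar\psi_2\omega^{-r-1}$. Here the $\psi_i$ have order and conductor prime to $p$, with $\psi_1(p)\equiv\tau$ and $\psi_2(p)\equiv\sigma/\tau$. The product of their conductors divides $N$.

We have $\psi_1\psi_2(-1)=(-1)^r$. For odd $p$ this is the oddness of $\rho$. For $p=2$ it holds because $r=0$ and the $\psi_i$ have odd order. If $r=0$, genericity gives $\psi_1\ne\psi_2$. So (M1) supplies the required Eisenstein series.

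Now let $\rho$ be irreducible. Serre's recipe gives weight $r+2$ for $\rho^\vee$. The très ramifiée case does not arise, since it requires $r=0$ and $\tau^2=\sigma$. By (M3), some $(\rho,\tau',\sigma')$ occurs in $M_r$. By (a), $\sigma'=\sigma$, and $\tau'=0$ if and only if $\tau=0$.

Suppose $\tau'\ne\tau$. Then $\rho|_{\mathcal G_p}=\mu_\tau\oplus\mu_{\tau'}$, so $r=p-2$ and $\tau\tau'=\sigma$. Let $h$ be the weight one form of (M4), and let $\mathrm{Ha}$ be the Hasse invariant. The weight $p$ forms $\mathrm{Ha}\cdot h$ and $h(q^p)$ span a plane on which $T_p$ has characteristic polynomial $X^2-a_p(h)X+\sigma$. By (M5), both roots occur with $\rho$ in $M_r$. By (a), each root is $\tau$ or $\tau'$. Their product is $\tau\tau'$, so one of them is $\tau$.

(c) Serre's weight is $2$ or $p+1$ for odd $p$, and $2$ or $4$ for $p=2$. Apply (M3). In the case $p=2$ and weight $4$, $\rho$ occurs in $H^1(\Gamma_1,\mathrm{Sym}^2k^2)$. The factors of $\mathrm{Sym}^2k^2$ as a $K$-representation are $V_0$ and $V_1$. So $\rho$ occurs in $M_0$ or $M_1$.

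(d) Cusp forms contribute $2n$ to the difference. In both weights, an Eisenstein triple reduces to $\bar\chi_1\oplus\bar\chi_2\omega^{-1}$. For odd $p$ the two index sets differ only by $(1,1,1)$, which contributes $\delta$.

For $p=2$ the parities differ. As $N\ge3$ is odd, for each $d$ the group $(\mathbb Z/(N/d))^\times\times(\mathbb Z/d)^\times$ has a character of $2$-power order that is nontrivial on $(-1,-1)$. Multiplication by it exchanges even and odd triples and preserves reductions. So the count is the same. ∎

## 3. Supersingular and principal series coefficients

**Proposition 3.** *Theorem A(1) holds for every $\Pi=\Pi(r,\tau,\sigma)$ with $0\le r\le p-1$. If $\rho$ contributes to $\Pi$, then $N(\rho)\mid N$ and $L(r,\tau,\sigma)$ holds. For generic parameters, these two conditions imply $\Delta(\Pi,\rho)=\{1,2,3\}$.*

*Proof.* Put $P=\operatorname{c-Ind}_K^GV_r^\vee$. The operator $S-\sigma$ is injective on $P$, as one sees from supports. The quotient $P'=P/(S-\sigma)$ is free over $k[T]$ [BL, Theorem 19]. So there is a Koszul resolution
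$$0\to P\to P^2\to P\to\Pi\to0.$$
It gives a Hecke-equivariant spectral sequence
$$E_2^{ij}=\mathrm{Kos}^i\bigl(T-\tau,\,S-\sigma;\ H^j(\Gamma_1,V_r)\bigr)\Rightarrow\mathcal H^{i+j}(\Pi),\qquad 0\le i\le2,\ \ 0\le j\le1.$$

On a finite-dimensional module, this Koszul cohomology vanishes unless $(\tau,\sigma)$ is a joint eigenvalue. If it is one, the joint kernel $\mathrm{Kos}^0$ and the joint cokernel $\mathrm{Kos}^2$ are nonzero. Then $\mathrm{Kos}^1$ is nonzero too, because the Euler characteristic is zero.

The first two assertions now follow from Proposition 2(a). For generic parameters the row $j=0$ vanishes, and Proposition 2(b) gives the last assertion. ∎

## 4. The tree and the cusps

### 4.1 Two exact sequences

Let $G^0=\{g\in G:\det g\in\mathbb Z_p^\times\}$ and $\Lambda=\operatorname{c-Ind}_{G^0}^Gk=k[W^{\pm1}]$, where $g$ acts by $W^{v_p(\det g)}$. Put
$$D^i(\pi)=\mathcal H^i(\pi\otimes\Lambda)=H^i(\Gamma',\pi^\vee).$$
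This is a Hecke module with a commuting automorphism $W$. Since $\Lambda/(W-b)=\mathbf 1_b$, there are exact sequences
$$0\to D^{i-1}(\pi)/(W-b)\to\mathcal H^i(\pi\otimes\mathbf 1_b)\to D^i(\pi)[W-b]\to0.\tag{3}$$

The group $G^0$ acts on the Bruhat–Tits tree with an edge as fundamental domain. The vertex stabilizers are $K$ and $K'=t^{-1}Kt$, where $t=\mathrm{diag}(p,1)\in\Gamma$. The edge stabilizer is the Iwahori subgroup $I$. The tree is contractible, and its compactly supported cohomology is $\mathrm{St}$, in degree one. Inducing its chains and its compactly supported cochains to $G$ gives exact sequences
$$0\to k[G/I]\to k[G/K]\oplus k[G/K']\to\Lambda\to0,$$
$$0\to k[G/K]\oplus k[G/K']\to k[G/I]\to\mathrm{St}\otimes\Lambda\to0.$$

Let $Y$ and $\tilde Y$ be the open modular curves of $\Gamma_1$ and $\Gamma_1\cap\Gamma_0(p)$. Let $X,\tilde X$ be their compactifications and $C,\tilde C$ their sets of cusps. Cohomology of curves has coefficients in $k$. For $Y$ and $\tilde Y$ it equals group cohomology, because stabilizers have order prime to $p$.

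Let $\alpha_1,\alpha_2:\tilde X\to X$ be induced by $z\mapsto z$ and $z\mapsto pz$. Put $\alpha^*=\alpha_1^*+\alpha_2^*$ and $\alpha_*=(\alpha_{1*},\alpha_{2*})$. Under (2), the first maps of the two sequences induce $\alpha^*$ and $\alpha_*$, up to signs on the summands.

On $H^0$, the map $\alpha^*$ is surjective. The map $\alpha_*$ is injective there, since $\deg\alpha_i=p+1$. Therefore $D^0(\mathbf 1)=k$ with eigensystem $\rho_0$, and $D^0(\mathrm{St})=0$. Both $D^i(\mathbf 1)$ and $D^i(\mathrm{St})$ vanish for $i>2$, and we have exact sequences
$$0\to D^1(\mathbf 1)\to H^1(Y)^2\xrightarrow{\alpha^*}H^1(\tilde Y)\to D^2(\mathbf 1)\to0,\tag{4}$$
$$0\to k\to D^1(\mathrm{St})\to H^1(\tilde Y)\xrightarrow{\alpha_*}H^1(Y)^2\to D^2(\mathrm{St})\to0.\tag{5}$$
The line $k$ in (5) has eigensystem $\rho_0$.

Since $\operatorname{Ind}_I^Kk=V_0\oplus V_{p-1}$, we have $H^1(\tilde Y)=M_0\oplus M_{p-1}$ as Hecke modules. With (3) and Proposition 2(a), this proves Theorem A(1) for $\mathbf 1_b$ and $\mathrm{St}_b$. Proposition 3, twisting and long exact sequences then give **Theorem A(1)** in general.

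**Lemma 4.** *We have $D^1(\mathbf 1)=0$ and $\dim D^2(\mathbf 1)_\rho=2n+\delta$. The map $\alpha_*:H^1(\tilde X)\to H^1(X)^2$ is surjective.*

*Proof.* The group $\mathrm{SL}_2(\mathbb Z[1/p])$ has the congruence subgroup property (Mennicke; Serre [S1]). So a homomorphism $\Gamma'\to\mathbb F_p$ extends continuously to $U\cap\prod_{\ell\ne p}\mathrm{SL}_2(\mathbb Z_\ell)$. The factor at $\ell\mid N$ is pro-$\ell$. The factor at $\ell\nmid Np$ is generated by its unipotent subgroups, which are pro-$\ell$. Hence the homomorphism is trivial, and $D^1(\mathbf 1)=0$.

The dimension formula follows from (4) and Proposition 2(d). Finally, $H^1(X)\subset H^1(Y)$, so $\alpha^*$ is injective on $H^1(X)^2$. Its Poincaré dual $\alpha_*$ is therefore surjective. ∎

### 4.2 The cusps

**Lemma 5.** *The cokernel of $\alpha^*:H^1(X)^2\to H^1(\tilde X)$ embeds in $D^2(\mathbf 1)$. Also $\dim D^2(\mathrm{St})_\rho=c-\delta$.*

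*Proof.* Let $k[C]^0$ denote the divisors of degree zero. We use the residue sequence
$$0\to H^1(X)\to H^1(Y)\to k[C]^0\to0$$
and its analogue for $\tilde Y$. They are compatible with pullback and pushforward of divisors.

Send a cusp $u/v$, in lowest terms, to $d=\gcd(v,N)$ and the pair $[u,\,v/d]$. By [DS, Proposition 3.8.3] this identifies
$$C=\coprod_{d\mid N}A_d,\qquad A_d=\bigl((\mathbb Z/d)^\times\times(\mathbb Z/(N/d))^\times\bigr)/\pm1.$$
For $x,y$ prime to $N$, let $[x,y]$ also denote translation by that element on every $A_d$.

*The Hecke action.* Take $\gamma_\ell\in\mathrm{SL}_2(\mathbb Z)$ congruent to $\mathrm{diag}(\ell^{-1},\ell)$ mod $N$. It acts on $C$ by $[\ell^{-1},\ell]$. Choosing representatives with $\ell\mid v$ shows that the correspondence
$$z\mapsto\sum_{j=0}^{\ell-1}\Bigl(\frac{z+j}{\ell}\Bigr)+\bigl(\gamma_\ell(\ell z)\bigr)$$
acts on cusps by $\ell[1,\ell]+[\ell^{-1},1]$. The operator $T_\ell$ is pullback by this correspondence, that is, pushforward by its transpose. The transpose is its composite with $\gamma_\ell^{-1}$. So on residues
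$$T_\ell=[1,\ell^{-1}]+\ell[\ell,1],\qquad S_\ell=[\ell,\ell^{-1}].\tag{6}$$

*The degeneracy maps.* Above each cusp of $X$, the map $\alpha_1$ has two cusps: one with $p\mid v$ and one with $p\nmid v$. This identifies $\tilde C$ with $C\sqcup C$. The ramification indices of $(\alpha_1,\alpha_2)$ are $(1,p)$ on the first copy and $(p,1)$ on the second. The map $\alpha_2$ sends $u/v$ to $u/(v/p)$ on the first copy and to $pu/v$ on the second. Since $p=0$ in $k$, on divisors we get
$$\alpha^*(x,y)=\bigl(x,\ [p^{-1},1]y\bigr),\qquad\alpha_*(x,y)=\bigl(x+y,\ [1,p^{-1}]x+[p,1]y\bigr).$$
Thus $\alpha^*$ is injective on divisors, and the snake lemma gives the first assertion.

The cokernel of $\alpha_*:k[\tilde C]\to k[C]^2$ is
$$Q=k[C]/([p,p]-1)=\bigoplus_{d\mid N}k\bigl[A_d/\langle[p,p]\rangle\bigr].$$
By (5) and Lemma 4, $D^2(\mathrm{St})$ is the cokernel of $k[\tilde C]^0\to(k[C]^0)^2$. On degrees, $\alpha_*$ induces the diagonal map $k\to k^2$. The snake lemma therefore gives
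$$0\to D^2(\mathrm{St})\to Q\to k\to0,$$
where $k$ has eigensystem $\rho_0$.

The composition factors of $Q$ are the reductions of the complex characters of the groups $A_d/\langle[p,p]\rangle$. These characters are $[x,y]\mapsto\chi_2(x)\chi_1(y)^{-1}$, with $\chi_1\chi_2(-1)=1$ and $\chi_1(p)=\chi_2(p)$. By (6), such a character has eigensystem $\bar\chi_1\oplus\bar\chi_2\omega^{-1}$. Hence $\dim Q_\rho=c$. ∎

Taking dimensions in (5) now gives
$$\dim D^1(\mathrm{St})_\rho=\delta+(2n+\delta)+(c-\delta)=2n+c+\delta.$$
This proves the first half of Theorem B.

### 4.3 The eigenvalue of $W$

**Lemma 6.** *If $\rho$ contributes to $\mathbf 1_b$ or $\mathrm{St}_b$, then $N(\rho)\mid N$ and $L(b)$ holds. If $L(b)$ holds and $\pi\in\{\mathbf 1,\mathrm{St}\}$, then $W-b$ is nilpotent on $D^*(\pi)_\rho$, and*
$$\Delta(\pi\otimes\mathbf 1_b,\rho)=\bigcup_{i\,:\,D^i(\pi)_\rho\ne0}\{i,i+1\}.\tag{7}$$

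*Proof.* By [BL, Theorem 30] there are exact sequences
$$0\to\mathrm{St}_b\to\Pi(0,b,b^2)\to\mathbf 1_b\to0,\qquad0\to\mathbf 1_b\to\Pi(p-1,b,b^2)\to\mathrm{St}_b\to0.$$
Suppose $\rho$ contributes to neither middle term. Then for every $i\in\mathbb Z$,
$$\mathcal H^i(\mathrm{St}_b)_\rho\cong\mathcal H^{i+1}(\mathbf 1_b)_\rho\cong\mathcal H^{i+2}(\mathrm{St}_b)_\rho.$$
These groups vanish in negative degrees, so they all vanish. The first assertion therefore follows from Proposition 3.

Now assume $L(b)$, and let $b'$ be an eigenvalue of $W$ on $D^*(\pi)_\rho$. By (3), $\rho$ contributes to $\pi\otimes\mathbf 1_{b'}$. So $L(b')$ holds, and $b'=b$ by Lemma 1. Formula (7) follows from (3). ∎

Let $m$ be the order of $p$ mod $N$. The scalar $p^m$ is central in $\Gamma$, so it acts trivially on cohomology. It acts on $\Lambda$ and on $\mathrm{St}\otimes\Lambda$ by $W^{2m}$. Thus $W^{2m}=1$ on $D^*(\mathbf 1)$ and $D^*(\mathrm{St})$.

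If $p\nmid2m$ and $L(b)$ holds, it follows that $W=b$ on the $\rho$-parts. Then (3) gives the second half of **Theorem B**. ∎

## 5. Level raising at $p$ and Bernoulli numbers

**Lemma 7.** *If $\rho$ satisfies $L(b)$ and $s_2(\rho)>0$, then $D^2(\mathbf 1)_\rho\ne0$.*

*Proof.* Suppose $D^2(\mathbf 1)_\rho=0$. By Lemma 5, $\alpha^*:H^1(X)^2_\rho\to H^1(\tilde X)_\rho$ is surjective. By Lemma 4, $\alpha_*\alpha^*$ is then surjective, hence bijective, on $H^1(X)_\rho^2$. Up to transposition,
$$\alpha_*\alpha^*=\begin{pmatrix}p+1&T_p\\ \langle p\rangle^{-1}T_p&p+1\end{pmatrix}.$$
Since $s_2(\rho)>0$, the space $H^1(X)_\rho$ contains a joint eigenvector $x$. By Proposition 2(a) and Lemma 1, $T_px=bx$ and $\langle p\rangle x=b^2x$. On $(kx)^2$ the matrix is $\begin{pmatrix}1&b\\b^{-1}&1\end{pmatrix}$, which is singular. This is a contradiction. ∎

**Proposition 8.** *Let $\rho\ne\rho_0$ be reducible, with $N(\rho)\mid N$ and satisfying $L(b)$. Then $\beta_N(\rho)$ is $\mathfrak p$-integral, and the following are equivalent:*

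1. $\beta_N(\rho)\equiv0\bmod\mathfrak p$;
2. $s_2(\rho)>0$;
3. $D^2(\mathbf 1)_\rho\ne0$;
4. $s_{p+1}(\rho)>0$.

*Proof.* Write $\rho$ as in (1). The $\psi_i$ are not both trivial and their product is even, so $f_1f_2\ge5$. Let $E$ be the weight two Eisenstein series of level $f_1f_2$ with
$$a_j(E)=\sum_{e\mid j}\psi_1(j/e)\psi_2(e)\,e\qquad(j\ge1).$$
Write $(\iota_MF)(z)=F(Mz)$. Below, "unit" means $\mathfrak p$-adic unit.

Let $\gamma\in\mathrm{SL}_2(\mathbb Z)$ have first column $(u,v)$. Put $v'=v/\gcd(v,M)$ and $M'=M/\gcd(v,M)$. By [BM, Proposition 4], the constant term of $(\iota_ME)|_2\gamma$ is
$$\begin{cases}\kappa\,\psi_1(-v'/f_2)\,\psi_2^{-1}(M'u)\,M'^{-2}&\text{if }f_2\mid v',\\0&\text{otherwise.}\end{cases}\tag{8}$$
Here $\psi_2^{-1}$ is the conjugate Dirichlet character, and $\kappa$ is independent of $\gamma$ and $M$. The number $\kappa$ is a unit times $\beta_{f_1f_2}(\rho)$: the other factors in [BM] are conductors and Gauss sums of characters of conductor prime to $p$.

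*Step 1: a constant term equal to $\beta_N(\rho)$ up to a unit.* Put
$$E^\circ=\prod_{\ell\mid N}\bigl(1-\psi_1(\ell)\iota_\ell\bigr)\bigl(1-\ell\psi_2(\ell)\iota_\ell\bigr)E=\sum_{\gcd(j,N)=1}a_j(E)q^j.$$
This is a form on $\Gamma_1(N^3)$. It has no constant term at $\infty$: either $f_1>1$ and $a_0(E)=0$, or the product contains a factor $1-\iota_\ell$.

Let $R$ be the product of the primes dividing $N$ but not $f_2$. Take $(u,v)=(1,f_2R)$. Then (8) vanishes if $M$ is not prime to $f_2$. For $M=\prod_{\ell\mid R}\ell^{m_\ell}$ with all $m_\ell\le2$, it equals $\psi_1(-1)\,\kappa\prod_{\ell\mid R}x_\ell(m_\ell)$, where
$$x_\ell(0)=\psi_1(\ell),\qquad x_\ell(1)=1,\qquad x_\ell(2)=\psi_2(\ell)^{-1}\ell^{-2}.$$
So the constant term of $E^\circ|_2\gamma$ is
$$\pm\kappa\prod_{\ell\mid R}\Bigl(\psi_1(\ell)-\bigl(\psi_1(\ell)+\ell\psi_2(\ell)\bigr)+\psi_1(\ell)\ell^{-1}\Bigr)=\pm\kappa\prod_{\ell\mid R}\bigl(\psi_1(\ell)\ell^{-1}-\ell\psi_2(\ell)\bigr).$$
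The factor at $\ell$ is a unit if $\ell\mid f_1$. Otherwise it is a unit times $1-\psi(\ell)\ell^2$. Hence this constant term is a unit times $\beta_N(\rho)$.

The expansion of $E^\circ$ at $\infty$ is integral and its level is prime to $p$. By the $q$-expansion principle, $\beta_N(\rho)$ is integral. The case $N=f_1f_2$ shows that $\kappa$ is integral.

*Step 2: 1 ⇒ 2.* If $\kappa\equiv0$, then by (8) the reduction of $E$ is a cusp form.

Otherwise there is a prime $\ell\mid N$ with $\ell\nmid f_1f_2$ and $\psi(\ell)\ell^2\equiv1$. Consider $E-\psi_1(\ell)\iota_\ell E$, whose level divides $N$. By (8), its constant term at $\gamma$ is zero if $\ell\mid v$. If $\ell\nmid v$, it is $1-\psi(\ell)^{-1}\ell^{-2}\equiv0$ times that of $E$. So its reduction is a cusp form.

In either case we obtain a weight two Katz cusp form on $\Gamma_1$ with $a_1=1$ and eigensystem $\rho$. By (M5), $s_2(\rho)>0$.

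*Step 3: 2 ⇒ 3 ⇒ 4.* The first implication is Lemma 7. The second follows from $\dim D^2(\mathbf 1)_\rho=2\bigl(s_{p+1}(\rho)-s_2(\rho)\bigr)$.

*Step 4: 4 ⇒ 1.* Let $g$ be a newform of weight $p+1$ and level dividing $N$ that reduces to $\rho$. By (M2) and Lemma 1, $a_p(g)\equiv b\equiv a_p(E)$. So the Euler factors of $g$ and $E$ are congruent at every prime not dividing $N$, including $p$.

Hence the cusp form $g^\circ=\sum_{\gcd(j,N)=1}a_j(g)q^j$ on $\Gamma_1(N^3)$ has the same expansion mod $\mathfrak p$ as $E^\circ$. The $q$-expansion principle gives $g^\circ\equiv\mathrm{Ha}\cdot E^\circ$. The Hasse invariant vanishes at no cusp, so every constant term of $E^\circ$ is $\equiv0$. By Step 1, $\beta_N(\rho)\equiv0$. ∎

### Proof of Theorem A(2)

Proposition 3 handles $\Pi(r,\tau,\sigma)$. For $\mathbf 1_b$ and $\mathrm{St}_b$, Lemma 6 shows that $N(\rho)\mid N$ and $L(b)$ are necessary. Assume both. We apply (7) to the dimensions in degrees $0,1,2$:
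$$D^*(\mathbf 1)_\rho:\ (\delta,\ 0,\ 2n+\delta),\qquad D^*(\mathrm{St})_\rho:\ (0,\ 2n+c+\delta,\ c-\delta).$$
Note that $n\ge0$, since $2n+\delta$ is a dimension.

Suppose $\rho$ is irreducible, so $c=\delta=0$. If $s_2(\rho)>0$, then $n>0$ by Lemma 7. If $s_2(\rho)=0$, then $n>0$ by Proposition 2(c). This gives $\{2,3\}$ for $\mathbf 1_b$ and $\{1,2\}$ for $\mathrm{St}_b$.

Suppose $\rho$ is reducible, written as in (1). Each $d$ with $f_2\mid d$ and $d\mid N/f_1$ gives a triple $(d,\psi_1,\psi_2)$ counted by $c$. So $c\ge1$, and $c\ge2$ if $\rho=\rho_0$ and $N>1$. If $N=1$, then $\rho=\rho_0$ and $c=1$. Thus $D^1(\mathrm{St})_\rho$ is always nonzero, and $D^2(\mathrm{St})_\rho\ne0$ exactly when $N>1$. This gives the remaining Steinberg rows.

For $\rho=\rho_0$, both $D^0(\mathbf 1)_\rho$ and $D^2(\mathbf 1)_\rho$ are nonzero, which gives $\{0,1,2,3\}$. For the other reducible $\rho$, only $D^2(\mathbf 1)_\rho$ can be nonzero, and Proposition 8 decides when it is. ∎

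## 6. Proof of Theorem C

Write $h_i(\pi)=H_i(\Gamma,\pi)_\rho$. Fix a composition series $0=\pi_0\subset\dots\subset\pi_a=\pi$, and call a factor *visible* if $\rho$ contributes to it. If no factor is visible, then $h_*(\pi)=0$. Assume from now on that some factor is visible.

*Top degree.* Suppose every visible factor has $h_3\ne0$. Take the least $j$ with $\pi_j/\pi_{j-1}$ visible. Then $h_3(\pi_j)=h_3(\pi_j/\pi_{j-1})\ne0$. This group injects into $h_3(\pi)$, because $h_4(\pi/\pi_j)=0$.

By Theorem A, this argument applies when $\rho$ is reducible and $N>1$, which proves (1). It also applies when no twist of $\mathrm{St}$ is a visible factor.

*Bottom degree.* Suppose no character is a visible factor. Then $h_0$ vanishes on all factors, and every visible factor has $h_1\ne0$. Take the greatest $j$ with $\pi_j/\pi_{j-1}$ visible. Then $h_1(\pi)$ surjects onto $h_1(\pi/\pi_{j-1})=h_1(\pi_j/\pi_{j-1})\ne0$. Together with the previous argument, this proves the first assertion of (2).

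*Multiplicities.* Let $p\ne3$. There is at most one character $\chi$ with
$$(\rho|_{\mathcal G_p})^{\rm ss}=\chi\oplus\chi\omega^{-1},\tag{9}$$
since a second one would force $\omega\ne1=\omega^2$. So $\chi=\chi'$.

Let $e(\pi)$ be the Euler characteristic of the generalized eigenspace for $W=1$ in $D^*(\pi)_\rho$. We compute it on irreducible representations. The computation also shows that $D^*(\pi)$ is finite-dimensional, so $e$ is well defined and additive.

Take $P'$ as in §3. It is induced from $K\mathbb Q_p^\times$, and $\Gamma'$ has two orbits on the vertices of the tree. So $D^i(P')\cong H^i(\Gamma_1,V_r)^2$ is finite-dimensional. The sequence $0\to P'\to P'\to\Pi\to0$ then gives $e(\Pi)=0$.

By Theorem B and Lemma 6,
$$e(\mathbf 1_b)=-e(\mathrm{St}_b)=\begin{cases}2n+2\delta&\text{if }L(b)\text{ holds},\\0&\text{otherwise.}\end{cases}$$
By (7), this number is positive if $\rho$ contributes to $\mathbf 1_b$. The same statements hold after twisting by $\omega^s$. By the uniqueness in (9),
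$$e(\pi)=\bigl([\pi:\chi\circ\det]-[\pi:\mathrm{St}\otimes\chi]\bigr)\,e(\chi\circ\det),\qquad e(\chi\circ\det)>0.$$
If $\rho$ does not contribute to $\pi$, then (3) shows that $1$ is not an eigenvalue of $W$ on $D^*(\pi)_\rho$. So $e(\pi)=0$, and the two multiplicities are equal. ∎
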